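\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mir}{\mathsf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hf}{\tfrac12}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{On newforms for ramified twists of generic representations of $\mathrm{U}(2n+1)$}
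\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of $\U(2n+1)$, defined with respect to any quadratic extension $E/F$ of $p$-adic fields. We attach a newform for $\pi$ to every Bernstein component of $\GL_n(E)$. It is the unique vector in the image of a Hecke idempotent whose zeta integral is the twisted $L$-factor on the whole component. The idempotent and the section in the integral depend on $\pi$ only through its twisted $\varepsilon$-factors. For twists by $\GL_r(E)$ with arbitrary $r$ and arbitrary monodromy, we show that one zeta integral attains the $L$-factor in a whole family, and that the data doing so are unique in the space of coinvariants.
\end{abstract}

\maketitle

\section*{Introduction}
A newform is a distinguished vector whose zeta integral is an $L$-factor. For general linear groups the theory goes back to \cite{Ca} and \cite{JPSS1}. For odd unitary groups it takes the following form. Let $E/F$ be an unramified quadratic extension of $p$-adic fields with $p\neq2$, and let $\psi$ be a character of $E/F$ with conductor $\ri_E$. In blocks of sizes $n,1,n$, the level subgroups of $G=\U(2n+1)$ are
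\[
K_m=\begin{pmatrix}\ri_E&\ri_E&\mi_E^{-m}\\ \mi_E^m&1+\mi_E^m&\ri_E\\ \mi_E^m&\mi_E^m&\ri_E\end{pmatrix}\cap G .
\]
For an irreducible generic representation $(\pi,V)$, let $N_\pi$ be the least $m$ with $V^{K_m}\ne0$. The vectors fixed by $K_{N_\pi}$ are the newforms. Miyauchi conjectured the next theorem in \cite{M1} and proved it there for supercuspidal $\pi$. He settled the general case in \cite{M2}.

\begin{thm}[\cite{M1}, \cite{M2}]\label{thm:M}
Let $n=1$, and let $\Phi$ be the characteristic function of $\mi_F^{N_\pi}\oplus\ri_F$. There is a newform $v$ such that $Z(s,W_v,\Phi)$ is the greatest common divisor of the zeta integrals of \cite{GPS} and \cite{Ba}.
\end{thm}

Atobe, Oi and Yasuda constructed newforms for tempered generic $\pi$ in every rank. Cheng extended this to generic $\pi$ and computed the zeta integrals, under an assumption on $\gamma$-factors which Cheng and Wang later proved.

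\begin{thm}[\cite{AOY}, \cite{Ch}, \cite{CW}]\label{thm:C}
The integer $N_\pi$ is the conductor of the $L$-parameter of $\pi$, and the newforms form a line. Let $v\neq0$ be a newform, let $\tau$ be an unramified generic representation of $\GL_r(E)$ with $r\le n$, and let $\xi$ be the normalized section fixed by $K_{N_\pi}\cap\U(2r)$. For suitable measures,
\[
Z(W_v,\xi)=W_v(1)\,L(s,\pi\times\tau)/L(2s,\tau,\As).
\]
If $\pi$ is tempered, then $W_v(1)\ne0$.
\end{thm}

These vectors see only unramified twists, since their zeta integrals vanish when $\tau$ is ramified. We prove two theorems that cover all twists. In both, $p$ and $E/F$ are arbitrary and $\pi$ need not be tempered.

The first (Theorem~\ref{thm:main}) gives a newform for each Bernstein component of $\GL_n(E)$. The group $K_{N_\pi}\cap\U(2n)$ is replaced by an idempotent $e$ in the Hecke algebra of $\U(2n)$, and the function $\Phi$ by a section $f^\circ$. Exactly one $v\in\pi(e)V$ has zeta integral $L(s,\pi\times\tau)$ against $f^\circ$, identically in $\tau$ induced from the supercuspidal supports in the component. Just as $\Phi$ depends only on $N_\pi$, the pair $(e,f^\circ)$ depends on $\pi$ only through twisted $\varepsilon$-factors. For the unramified component we recover the usual newform, and hence Theorem~\ref{thm:M} (Proposition~\ref{prop:unr}).

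The second (Theorem~\ref{thm:free}) treats families induced from square-integrable representations, on $\GL_r(E)$ for any $r$. The zeta integral identifies a module of coinvariants with the free module generated by the $L$-factor, and the generator is a single integral. In particular, the $L$-factors defined by zeta integrals are those of the $L$-parameters (Corollary~\ref{cor:gcd}), a comparison asked for in \cite{M1}.

We do not compute Hecke eigenvalues. We let both representations vary, as Cogdell and Piatetski-Shapiro \cite{CPS} do for $\GL(n)$, and locate the poles by restricting to a mirabolic subgroup, as in \cite{GPSR}. The functional equation then shows that the zeta integrals divided by the $L$-factor have no pole and no common zero in codimension one. Multiplicity one for standard modules, due to M\oe glin--Waldspurger and Gan--Ichino, takes care of higher codimension. Finally we take invariants under a finite group. Our sections are a version in several variables of the good sections of Piatetski-Shapiro and Rallis, in the spirit of \cite{Ik} and \cite{BK}. Kaplan \cite{Ka} used good sections to study greatest common divisors for even orthogonal groups. The view of a newform as the generator of a module over a Hecke algebra comes from \cite{JPSS1}.

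Section~\ref{sec:pre} sets up notation, and section~\ref{sec:RS} defines the sections and the integrals. The theorems are stated in section~\ref{sec:main} and proved in sections~\ref{sec:fam} and~\ref{sec:pf}.

Two limitations remain. For a ramified component, we construct $e$ algebraically and do not show that it comes from a representation of an open compact subgroup. If $r\neq n$, or if the inducing data are not supercuspidal, we prove uniqueness only in the space of coinvariants.

\section{Preliminaries}\label{sec:pre}
After fixing notation, we define the Bessel subgroups and quote two results on standard modules.

\subsection{Notation}
From now on $F$ is any finite extension of $\mathbf{Q}_p$ and $E$ is any quadratic field extension of $F$. Let $\varpi$ be a uniformizer of $E$, let $q$ be the order of its residue field, and let $\psi$ be a non-trivial character of $E/F$. Put $G_m=\GL_m(E)$ and $\nu=|\det|_E$. Let $N_m\subset\Mir_m\subset G_m$ be the upper unitriangular and mirabolic subgroups. We regard $\psi$ as the character $\psi(\sum u_{i,i+1})$ of $N_m$. The conjugate dual of a representation $\tau$ of $G_m$ is written $\tau^*$. Parabolic induction is normalized, and $V_{S,\chi}$ denotes the $(S,\chi)$-coinvariants of $V$.

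Hermitian forms are linear in the first variable. Let $G$ be the unitary group of the space with basis $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$, where $\langle e_i,e_j\rangle$ is $1$ if $i+j=0$ and is $0$ otherwise. Define $H=H_r$ in the same way from $e_1,\dots,e_r,e_{-r},\dots,e_{-1}$. Here $n,r\geq1$. Let $N\subset G$ and $N_H\subset H$ be the upper unitriangular subgroups. Let $Q=G_rU_r\subset H$ be the stabilizer of $\langle e_1,\dots,e_r\rangle$, with opposite $\overline Q=G_r\overline U_r$.

Whittaker functions $W_v$ on $G$ are taken with respect to $\psi(u_{12}+\dots+u_{n,n+1})$, and those on $G_r$ with respect to $\psi^{-1}$. The local factors of $\pi\times\tau$ are those of $\phi_\pi\otimes\phi_\tau$, where $\phi_\pi$ is the $(2n+1)$-dimensional Weil--Deligne representation of $E$ attached to $\pi$ in \cite{Mok}. The Asai factor is normalized so that $L(s,\mu,\As)=L(s,\mu|_{F^\times})$ for a character $\mu$.

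\subsection{Bessel subgroups}
We define a subgroup $B\subset G\times H$ and a character $\chi$ of it.

If $r\le n$, then $H\subset G$. Let $N_B\subset G$ be the unipotent radical of the stabilizer of the flag $\langle e_{r+1}\rangle\subset\dots\subset\langle e_{r+1},\dots,e_n\rangle$. Put
\[
B=\{(xh,h)\mid x\in N_B,\ h\in H\},\qquad \chi(xh,h)=\psi\Bigl(\sum_{i=r+1}^n x_{i,i+1}\Bigr).
\]
If $r>n$, we embed $G$ in $H$ by $e_0=\hf e_{n+1}+e_{-n-1}$, so that $G$ fixes $y=\hf e_{n+1}-e_{-n-1}$. Let $N_B\subset H$ be the unipotent radical of the stabilizer of $\langle e_{-r}\rangle\subset\dots\subset\langle e_{-r},\dots,e_{-n-2}\rangle$. Put $B=\{(g,xg)\mid x\in N_B,\ g\in G\}$ and
\[
\chi(g,xg)=\psi\Bigl(\langle xe_{n+2},y\rangle-\sum_{i=n+2}^{r-1}\langle xe_{i+1},e_{-i}\rangle\Bigr).
\]
Both $N_B$ and $\chi$ are trivial for $r=n$ and $r=n+1$. For smooth representations $\Pi$ of $G$ and $\Sigma$ of $H$, we set
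\[
C(\Pi,\Sigma)=(\Pi\otimes_\C\Sigma)_{B,\chi}.
\]

\subsection{Standard modules}
Let $\sigma_1,\dots,\sigma_l$ and $\delta_1,\dots,\delta_k$ be irreducible unitary square-integrable representations of general linear groups over $E$. Let $\pi_0$ be an irreducible tempered generic representation of an odd unitary group. We write $\Pi_u$ for the representation of $G$ induced from $\sigma_1\nu^{u_1}\otimes\dots\otimes\sigma_l\nu^{u_l}\otimes\pi_0$, and $I_z$ for the representation of $H$ induced from $\delta_z=\delta_1\nu^{z_1}\otimes\dots\otimes\delta_k\nu^{z_k}$.

\begin{thm}\label{thm:std}
(i) {\rm(\cite{Mu})} Every irreducible generic representation of $G$ is isomorphic to some $\Pi_u$ with $u_1\ge\dots\ge u_l>0$ and $l\geq0$.

(ii) {\rm(\cite{GI} Proposition 9.4, after \cite{MW} Proposition 1.3)} If $\re u_1\ge\dots\ge\re u_l\ge0$ and $\re z_1\ge\dots\ge\re z_k\ge0$, then $\dim C(\Pi_u,I_z)\le1$.
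\end{thm}

The proposition quoted in (ii) equates this dimension with the one for the tempered parts. Here these are $\pi_0$ and the representation of the trivial group, so it counts the Whittaker functionals of $\pi_0$.

We also use the following standard facts from \cite{Re}, Chapter VI. Induction from the unramified twists of an irreducible representation is irreducible on a non-empty Zariski open set, and parabolic induction preserves finite generation and projectivity. Further, the Whittaker coinvariants of an induced representation are functorially isomorphic to those of the inducing representation (Rodier; see \cite{CS} \S1).

\section{Rankin-Selberg convolution}\label{sec:RS}
Subsection~\ref{ss:int} bounds the poles of intertwining operators, and subsection~\ref{ss:good} uses the bound to study good sections. The last two subsections recall the zeta integrals and their functional equation.

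\subsection{Intertwining operators}\label{ss:int}
Fix $\delta_1,\dots,\delta_k$ as above, with $\delta_i$ a representation of $G_{r_i}$ and $\sum r_i=r$. Put $M=\prod G_{r_i}\subset G_r$ and
\[
R=\C[q^{\pm z_1},\dots,q^{\pm z_k}].
\]
We regard $z$ as a point of the torus $\cX$ with coordinate ring $R$. The sign $\doteq$ means equality up to a unit of $R$. The letters $P,P'$ denote parabolic subgroups of $H$ with Levi subgroup $M$. The standard one is $P_0$, and $P_1=(P_0\cap G_r)\overline U_r$. Let $I_P=\Ind_P^H(\delta\otimes R)$ be the $R[H]$-module of polynomial sections of the family $\Ind_P^H\delta_z$, and put $I=I_{P_0}$.

Set $z_{-i}=-z_i$ and $\delta_{-i}=\delta_i^*$. The roots of $M$ are $z_i-z_j$ with $i\ne\pm j$, and $2z_i$. In these two cases we put
\[
L_\alpha(s)=L(s+\alpha,\delta_i\times\delta_j^\vee),\qquad L_\alpha(s)=L(s+\alpha,\delta_i,\As)
\]
respectively. The poles satisfy $\re(s+\alpha)\le0$. These are also the Langlands--Shahidi factors (\cite{He}). We write $\alpha\in P$ if $\alpha$ occurs in the unipotent radical of $P$. We call $z$ \emph{$P$-dominant} if $\re\alpha\ge0$ for all $\alpha\in P$.

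Let $J_{P'|P}$ be the standard intertwining operator. It is rational in $z$ and multiplicative along minimal galleries. Suppose that $P$ and $P'$ are adjacent and separated by $\alpha\in P$. Then $J_{P'|P}$ is holomorphic for $\re\alpha>0$, and for $\re\alpha\neq0$ if the $\delta_i$ are supercuspidal. For imaginary $z$ its adjoint is $J_{P|P'}$. For all this see \cite{Wa}, Chapter IV. By \cite{Sh} Corollary 3.6,
\begin{equation}\label{eq:pl}
J_{P|P'}J_{P'|P}\doteq\frac{L_\alpha(0)L_{-\alpha}(0)}{L_\alpha(1)L_{-\alpha}(1)}.
\end{equation}
The next lemma is a case of a conjecture of Casselman and Shahidi, proved for classical groups by Luo \cite{Luo}. We include a short proof.

\begin{lem}\label{lem:hol}
For $P,P',\alpha$ as above, $J_{P'|P}I_P\subset L_\alpha(0)I_{P'}$.
\end{lem}
\begin{proof}
By induction in stages, the question concerns a maximal parabolic subgroup and the single variable $\alpha$. There is no pole with $\re\alpha>0$. On $\re\alpha=0$, the factor $L_{-\alpha}(0)$ is the complex conjugate of $L_\alpha(0)$. Adjointness and (\ref{eq:pl}) show that $J_{P'|P}/L_\alpha(0)$ has no pole there.

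For $\re\alpha<0$ we use induction on the lengths of the segments, the supercuspidal case being known. Write $\delta_i=\St_a(\rho)\subset\rho\nu^{(a-1)/2}\times\dots\times\rho\nu^{(1-a)/2}$ with $\rho$ unitary supercuspidal. If we embed $\delta_i$ in a product of shorter segments, the operator becomes the restriction of a composite of rank one operators. Its poles are then bounded by the product of their $L$-factors. With $\omega$ the quadratic character of $E/F$, we have
\begin{align*}
L(s,\St_a(\rho)\times\St_b(\rho'))&=\prod_{t=1}^{\min(a,b)}L(s+\tfrac{a+b}2-t,\rho\times\rho'),\\
L(s,\St_a(\rho),\As)&=\prod_{t=1}^aL(s+a-t,\rho,\As\otimes\omega^{t-1}).
\end{align*}

Let $\alpha=z_i-z_j$. If both segments have length at least two, break the shorter one into supercuspidal representations. The resulting bound is exactly $L_\alpha(0)$. If just one has length $b>1$, split off its lowest member when it is $\delta_i$, and its highest member when it is $\delta_j$. The bound is $L_\alpha(0)$ times a factor with poles on $\re\alpha=(b-1)/2$.

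Let $\alpha=2z_i$ and $a>1$. Splitting off $\rho\nu^{(1-a)/2}$ gives the bound
\[
L(\alpha+1,\St_{a-1}(\rho),\As)\,L(\alpha,\rho\times(\rho^*)^\vee)\,L(\alpha+1-a,\rho,\As).
\]
The first factor divides $L_\alpha(0)$, and the others have no pole with $\re\alpha<0$.
\end{proof}

\subsection{Good sections}\label{ss:good}
Put
\[
A_{P'|P}=\prod_{\alpha\in P,\ \alpha\notin P'}\frac{L_{-\alpha}(1)}{L_\alpha(0)}\cdot J_{P'|P},\qquad b_P=\prod_{\alpha\in P}L_\alpha(1).
\]
By (\ref{eq:pl}) we have $A_{P''|P'}A_{P'|P}\doteq A_{P''|P}$ for all $P,P',P''$.

\begin{defn}
We set $\cS_P=\sum_{P'}A_{P|P'}I_{P'}$. The elements of $\cS=\cS_{P_0}$ are called \emph{good sections}.
\end{defn}

\begin{lem}\label{lem:S}
(i) We have $A_{P'|P}\cS_P=\cS_{P'}$ and $I_P\subset\cS_P\subset b_PI_P$.

(ii) If $z$ is $P$-dominant, the fibre of $\cS$ at $z$ is isomorphic to $\Ind_P^H\delta_z$.

(iii) The $R[H]$-module $\cS$ is a direct summand of $\bigoplus_PI_P$.
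\end{lem}
\begin{proof}
Part (i) follows from the composition rule and Lemma~\ref{lem:hol}. If $z$ is $P$-dominant, then $b_P$ is a unit at $z$, which gives (ii). Every $z$ is dominant for some $P$, so $\sum c_Pb_P^{-1}=1$ for some $c_P\in R$. The map $f\mapsto(c_Pb_P^{-1}A_{P_0|P}^{-1}f)_P$ splits the surjection $\bigoplus I_P\to\cS$.
\end{proof}

\subsection{Zeta integrals}
Put $\tau_z=\delta_1\nu^{z_1}\times\dots\times\delta_k\nu^{z_k}$, so that $I_z=\Ind_Q^H\tau_z$. The Whittaker coinvariants of the family $\tau_z$ are free of rank one over $R$. We fix an isomorphism $\lambda$ of them with $R$. For an irreducible generic representation $(\pi,V)$ of $G$, the zeta integral is
\[
Z(W_v,f)=\int_{(B\cap(N\times N_H))\backslash B}W_v(g)\,\lambda(f(h))\,\chi(g,h)^{-1}\,d(g,h).
\]
For $r=n$ it is the integral of $W_v(h)\lambda(f(h))$ over $N_H\backslash H$. Up to the choice of coordinates, these are the integrals of \cite{BS} and \cite{MS}; see \cite{CW} \S2. The usual variable $s$ appears when $\tau_z=\tau\nu^{s-1/2}$. For irreducible $\tau$, the integral converges absolutely when $\re s$ is large. Proposition~\ref{prop:pole} will show that it is rational in $z$. It therefore defines an $R$-linear map from $C(\pi,\cS)$ to the fraction field of $R$.

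Left translation by a signed permutation of the blocks identifies any $I_P$ with the module $I$ for an ordering of the pairs $(\delta_i,z_i)$ with $2z_i\in P$. This defines a zeta integral $Z_P$ on $C(\pi,\cS_P)$. All choices made here are independent of $\pi$. We put
\[
L_{\pi,P}=\prod_{2z_i\in P}L(\hf+z_i,\pi\times\delta_i),\qquad L_\pi=L_{\pi,P_0}.
\]

\subsection{The functional equation}
Suppose that $P$ and $P'$ contain the same roots $2z_i$. After conjugation both lie in $Q$, and $A_{P'|P}$ is induced from an operator on $G_r$. Its normalizing factor is Shahidi's local coefficient up to a unit (\cite{Sh} Theorem 3.5). Hence
\begin{equation}\label{eq:gl}
Z_{P'}(W,A_{P'|P}f)\doteq Z_P(W,f),
\end{equation}
with a unit independent of $\pi$, $W$ and $f$.

\begin{thm}[\cite{CW} Theorems 1.1 and 1.2]\label{thm:fe}
Let $\pi$ and $\tau$ be irreducible and generic. On the line $\tau_z=\tau\nu^{s-1/2}$ we have
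\[
Z_{P_1}(W,A_{P_1|P_0}f)=c(s)\gamma(s,\pi\times\tau,\psi)Z(W,f),
\]
where $c(s)$ is a non-zero monomial in $q^{-s}$ independent of $\pi$.
\end{thm}

In \cite{CW} the operator is normalized by the local coefficient, which differs from our factor by a monomial. The sign $\omega_\pi(-1)^r$ appearing there is absorbed by taking $\psi$ trivial on $F$.

\section{Newforms for ramified twists}\label{sec:main}
Suppose first that the $\delta_i$ are supercuspidal. Let $\Gamma$ be the finite group of automorphisms $\eta$ of $\cX$ for which some $w$ in the normalizer of $M$ in $H$ satisfies $w\delta_z\simeq\delta_{\eta z}$ for all $z$. Then $R^\Gamma$ is the Bernstein center of the component containing the $I_z$ (\cite{Re} VI.10). The following is our main result. Its proof occupies section~\ref{sec:pf}.

\begin{thm}\label{thm:main}
Let $r=n$, let $\delta_1,\dots,\delta_k$ be supercuspidal, and let $(\pi,V)$ be an irreducible generic representation of $G$. There are an idempotent $e\in C_c^\infty(H)$ and a good section $f^\circ$ with the following properties.

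(i) The map $v\mapsto Z(W_v,f^\circ)$ is a bijection from $\pi(e)V$ onto $L_\pi R^\Gamma$. In particular, exactly one $v\in\pi(e)V$ satisfies
\[
Z(W_v,f^\circ)=\prod_{i=1}^kL(\hf+z_i,\pi\times\delta_i).
\]

(ii) The idempotent $\check e(h)=e(h^{-1})$ fixes $f^\circ$ and has rank one on every $I_z$.

(iii) The same pair $(e,f^\circ)$ serves for all $\pi$ with given factors $\varepsilon(s,\pi\times\delta_i,\psi)$, $1\le i\le k$.

(iv) If $\delta_i\simeq\delta_i^*$, there is an $H$-automorphism $\mathcal F_i$ of $\cS$, semilinear for $z_i\mapsto-z_i$ and independent of $\pi$, such that
\[
f^\circ=\varepsilon(\hf+z_i,\pi\times\delta_i,\psi)\,\mathcal F_if^\circ .
\]
\end{thm}

We call the vector in (i) the \emph{newform for $\pi$ twisted by $\delta$}. Part (iv) reads the $\varepsilon$-factor off $f^\circ$. It corresponds to \cite{M1} Theorem 3.3, with $\mathcal F_i$ in place of the Fourier transform.

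Theorem~\ref{thm:main} rests on the next result, proved in section~\ref{sec:fam}.

\begin{thm}\label{thm:free}
Let $n$ and $r$ be arbitrary, let $\delta_1,\dots,\delta_k$ be square-integrable, and let $(\pi,V)$ be an irreducible generic representation of $G$.

(i) The zeta integral is an isomorphism of $C(\pi,\cS)$ onto $L_\pi R$.

(ii) There are $v\in V$ and $f\in\cS$ with $Z(W_v,f)=L_\pi$. If $r>n$, any $v\neq0$ can be used.
\end{thm}

Every irreducible generic representation of $G_r$ has the form $\tau=\tau_t$ with real $t_1\ge\dots\ge t_k$. By good sections for $\tau$ we mean the restrictions of elements of $\cS$ to the line $z_i=t_i+s-\hf$.

\begin{cor}\label{cor:gcd}
Let $\pi$ and $\tau$ be irreducible and generic.

(i) The zeta integrals of good sections for $\tau$ span $L(s,\pi\times\tau)\C[q^{\pm s}]$, and one of them equals $L(s,\pi\times\tau)$.

(ii) Some zeta integral of a polynomial section equals $L(s,\pi\times\tau)/L(2s,\tau,\As)$.

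(iii) If $\tau$ is unitary, its good sections are the sums $f_0+A_{P_0|P_1}f_1$ with $f_0,f_1$ polynomial.
\end{cor}
\begin{proof}
The factors $L_{z_i-z_j}(1)$ with $0<i<j$ are finite non-zero constants on the line. So $b_{P_0}$ and $b_{P_1}$ restrict to constant multiples of $L(2s,\tau,\As)$ and $L(2-2s,\tau^*,\As)$. By Lemma~\ref{lem:S} (i), good sections can be restricted to the line, and (i) and (ii) follow from Theorem~\ref{thm:free}.

If $\tau$ is unitary, then $|t_i|<1/2$. The two Asai factors then have their poles in $\re s<1/2$ and $\re s>1/2$ respectively, so their inverses are coprime. Since $b_{P_0}^{-1}\cS\subset I$ and $b_{P_1}^{-1}\cS\subset A_{P_0|P_1}I_{P_1}$, we get (iii).
\end{proof}

In the setting of \cite{M1}, the sections $f(s,h,\Phi)$ form a module between $I$ and $b_{P_0}I$, on which the normalized operator acts through the Fourier transform. The proof of (iii) shows that they are exactly the good sections. Thus the factor $L(s,\pi)$ of \cite{M1} is our $L(s,\pi\times1)$.

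\section{Zeta integrals in families}\label{sec:fam}
In subsection~\ref{ss:mir} we filter the coinvariants by derivatives. In subsection~\ref{ss:pole} we deform $\pi$ and determine the zeta integrals in codimension one. Theorem~\ref{thm:free} is deduced in subsection~\ref{ss:free}.

\subsection{Restriction to the mirabolic subgroup}\label{ss:mir}
Let $G'$ consist of the elements of $G$ that stabilize $\langle e_1,\dots,e_n\rangle$ and fix $e_0$ modulo this space. Its action on $\langle e_1,\dots,e_n,e_0\rangle$ identifies $G'/U_n$ with $\Mir_{n+1}$. For a smooth representation $\Pi$ of $G$, we get a representation
\[
\Theta=\Pi_{U_n}\otimes\nu^{-n/2}
\]
of $\Mir_{n+1}$. We use the normalized functors $\Phi^\pm,\Psi^\pm$ and the derivatives of \cite{BZ2} \S3, formed with $\psi$ for $\Theta$ and with $\psi^{-1}$ for a smooth representation $\tau$ of $G_r$. The derivative $\Theta^{(n+1-d)}$ is obtained from the normalized Jacquet module of $\Pi$ for $G_d\times\U(2n-2d+1)$ by taking Whittaker coinvariants in the second factor. Put $m=\min(n,r)$ and
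\[
\cE_d=(\Theta^{(n+1-d)}\otimes\tau^{(r-d)}\otimes\nu^{1/2})_{G_d},\qquad 0\le d\le m.
\]

\begin{lem}\label{lem:mir}
The space $C(\Pi,\Ind_Q^H\tau)$ has a functorial filtration $0=C_{-1}\subset C_0\subset\dots\subset C_m$ with surjections $\cE_d\to C_d/C_{d-1}$. If $\Pi$ and $\tau$ are irreducible and generic and the zeta integral converges absolutely, its pull-back to $\cE_0$ is the product of the Whittaker functionals, up to a non-zero constant depending only on the measures.
\end{lem}
\begin{proof}
Write $C$ for the space in question. We repeatedly use Frobenius reciprocity for compact induction (\cite{BZ1} 2.29), which on linear forms is integration over the quotient.

Let $r\le n$. The modulus character of $Q$ is $\nu^r$, so
\[
C=(\Pi_{N_BU_r,\chi}\otimes\tau\nu^{-r/2})_{G_r}.
\]
The group $N_BU_r$ contains $U_n$, and its image in $\Mir_{n+1}$ is $XN'$. Here $X$ is the block with rows $r+1,\dots,n$ and columns $1,\dots,r$, and $N'$ is the upper unitriangular group on the indices $r+1,\dots,n+1$. Let $Y$ be the block with rows $1,\dots,r$ and columns $r+2,\dots,n+1$.

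We exchange roots as in \cite{JPSS2} (2.6). For $i=n,\dots,r+1$ in turn, replace the $i$-th row of $X$ by the $(i+1)$-st column of $Y$. On the coinvariants of the remaining roots, this row and this column generate a Heisenberg group with central character $\psi$. By the Stone--von Neumann theorem, integration over the row identifies the coinvariants of the row with those of the column. Thus integration over $X$ gives $\Theta_{XN',\psi}\simeq\Theta_{YN',\psi}\otimes\nu^{r-n}$. The powers of $\nu$ cancel, and
\begin{equation}\label{eq:low}
C\simeq((\Phi^-)^{n-r}\Theta\otimes\tau)_{G_r}.
\end{equation}

Let $r>n$, and view $Q\backslash H$ as the variety of maximal isotropic subspaces. By the Bruhat decomposition, each $N_B$-orbit contains a subspace $\Lambda$ spanned by a maximal isotropic subspace $\Lambda_0$ of $\langle e_{\pm1},\dots,e_{\pm(n+1)}\rangle$ and one of $e_{\pm i}$ for each $i\ge n+2$. Suppose that some such $e_{-i}$ lies in $\Lambda$, and take $i$ minimal. Let $w$ run over $Ee_{i-1}$ if $i>n+2$, and over $\Lambda_0$ if $i=n+2$. The maps
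\[
x\mapsto x+\langle x,w\rangle e_{-i}-\langle x,e_{-i}\rangle w
\]
lie in $N_B$ and act trivially on $\Lambda$. The character $\chi$ is non-trivial on them; for $i=n+2$ this holds because $y\notin\Lambda_0=\Lambda_0^\perp$. By \cite{BZ1} 6.9, these orbits contribute nothing to $C$.

By Witt's theorem, $G$ is transitive on the subspaces $\Lambda_0$. So the remaining points form one open $B$-orbit. Its stabilizer is $G'(N_B\cap Q)$, with modulus character $\nu^r$ and image $\Mir_{n+1}N_r$ in $G_r$. Therefore
\begin{equation}\label{eq:high}
C\simeq(\Theta\otimes(\Phi^-)^{r-n-1}\tau\otimes\nu^{-1/2})_{\Mir_{n+1}}.
\end{equation}

For representations of $\Mir_j$, put $[\Xi,\Xi']=(\Xi\otimes\Xi'\otimes\nu^{-1})_{\Mir_j}$. Frobenius reciprocity gives
\begin{gather*}
[\Phi^+\Xi,\Xi']=[\Xi,\Phi^-\Xi'],\qquad[\Psi^+\rho,\Xi']=(\rho\otimes\Psi^-\Xi')_{G_{j-1}},\\
(\Phi^+\Xi\otimes\tau)_{G_r}=[\Xi,\tau\nu^{1/2}],\qquad(\Psi^+\rho\otimes\tau)_{G_r}=(\rho\otimes\tau\nu^{1/2})_{G_r}.
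\end{gather*}
Apply these to the Bernstein--Zelevinsky filtration of the first factor in (\ref{eq:low}) or (\ref{eq:high}). Its graded pieces give the $\cE_d$, and right exactness of coinvariants yields the filtration.

Under these isomorphisms, the zeta integral becomes the integral over $N_m\backslash G_m$ of the product of the Whittaker functions of the two factors, times $\nu^{-1/2}$ in (\ref{eq:high}). On the bottom piece of the filtration, the first function has compact support modulo $N_m$. There the integral is the linear form that Frobenius reciprocity attaches to the product of the Whittaker functionals.
\end{proof}

\subsection{Zeros and poles in codimension one}\label{ss:pole}
Write $\pi=\Pi_{u^0}$ as in Theorem~\ref{thm:std} (i). Let $\Pi$ be the family $\Pi_u$ over $R'=\C[q^{\pm u_1},\dots,q^{\pm u_l}]$, and put $\tR=R'\otimes R$. We fix an isomorphism of the Whittaker coinvariants of $\Pi$ with $R'$. We define $L_{\Pi,P}$ and $L_\Pi$ by means of the parameter
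\[
\phi_{\pi_0}\oplus\bigoplus_j(\phi_{\sigma_j}\nu^{u_j}\oplus\phi_{\sigma_j^*}\nu^{-u_j}).
\]

Consider prime divisors of $\tR$ that are images of hyperplanes $\sum a_iz_i+\sum a'_ju_j=c$, where the coefficients are integers and the $a_i$ are non-negative and not all zero. We call such a divisor \emph{left} if $\re c<0$ and \emph{right} if $\re c>0$. No divisor is both. Neither kind is stable under the translations $z\mapsto z+(t,\dots,t)$. The poles of $L_\Pi$ are left, and those of $L_{\Pi,P_1}$ are right.

\begin{prop}\label{prop:pole}
The $\tR$-module $C(\Pi,I)$ is finitely generated of generic rank one. The zeta integral is rational in $(u,z)$, and there is a non-zero $\Delta\in\tR$, all of whose prime factors are left, such that
\[
\tR\subset Z(C(\Pi,I))\subset\Delta^{-1}\tR .
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:mir} to the two families. We have $\cE_0=\tR$. Let $d\ge1$.

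By the geometric lemma, $\Theta^{(n+1-d)}$ has a finite filtration by families induced from
\[
\bigotimes_j\bigl(\sigma_j'\nu^{u_j}\otimes(\sigma_j''')^*\nu^{-u_j}\bigr)\otimes\rho,
\]
with the factors in some order. Here $\sigma_j'\otimes\sigma_j''\otimes\sigma_j'''$ and $\rho\otimes\pi_0'$ are irreducible subquotients of Jacquet modules of $\sigma_j$ and $\pi_0$. By Casselman's criterion, the central characters of $\sigma'_j$, $(\sigma'''_j)^*$ and $\rho$ have absolute value at most $1$ at $\varpi$. Likewise $\tau_z^{(r-d)}$ is filtered by families induced from $\bigotimes\delta_i^{(r_i-a_i)}\nu^{z_i}$ with $\sum a_i=d$. The derivatives of the $\delta_i$ obey the same bound.

The central element $\varpi\in G_d$ acts trivially on coinvariants. So each pair of pieces contributes to $\cE_d$ a module killed by an element
\[
1-\kappa\,q^{-\sum a_iz_i-\sum a'_ju_j},\qquad 0<|\kappa|\le q^{-d/2},
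\]
whose prime factors are left. This module is finitely generated, because the first piece is admissible over $R'$ and the second is finitely generated over $R[G_d]$. Hence $C(\Pi,I)$ is finitely generated, and a product $\Delta$ of such elements maps it into $C_0$.

The points at which both representations are irreducible and the integral converges are Zariski dense. At each of them, the integral restricts on $\cE_0=\tR$ to a fixed non-zero multiple of evaluation. Hence $\tR\to C_0$ is an isomorphism, and $Z(c)=\Delta^{-1}Z(\Delta c)$ gives the remaining assertions.
\end{proof}

No left divisor contains the subvariety $u=u^0$. So the zeta integrals of $\Pi$ restrict to those of $\pi$, which are thus rational in $z$.

\begin{prop}\label{prop:codim}
Let $\cJ=Z(C(\Pi,\cS))$. For every prime divisor $D$ of $\tR$, we have $\cJ_D=L_\Pi\tR_D$.
\end{prop}
\begin{proof}
By (\ref{eq:gl}), $\cJ=Z_P(C(\Pi,\cS_P))$ for every $P\subset Q$.

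Suppose that $D$ is not left. Then $L_\Pi$ is a unit at $D$, and so is $L_\alpha(1)$ for each root $\alpha$ in $U_r$. Among the roots of $M$ in $G_r$, at most one has $L_\alpha(1)$ singular along $D$. Choose $P\subset Q$ not containing that root. Then $b_P$ is a unit at $D$. Lemma~\ref{lem:S} (i) and Proposition~\ref{prop:pole}, applied to $I_P$, give $\cJ_D=\tR_D=L_\Pi\tR_D$.

Suppose that $D$ is left. Put $\cJ^-=Z_{P_1}(C(\Pi,\cS_{P_1}))$. As $D$ is not right, the same argument for $\overline Q$ gives $\cJ^-_D=L_{\Pi,P_1}\tR_D$. Since the generic rank is one, $Z_{P_1}\circ A_{P_1|P_0}=gZ$ for a non-zero rational function $g$. Thus $\cJ^-=g\cJ$.

By Theorem~\ref{thm:fe}, the function $g'=gL_\Pi/L_{\Pi,P_1}$ restricts to a monomial on a general orbit of the translations $z\mapsto z+(t,\dots,t)$. The divisor $D$ is not stable under them. So a general orbit meets $D$ at a point lying on no other component of the divisor of $g'$. It follows that $g'$ is a unit at $D$, and $\cJ_D=L_\Pi\tR_D$.
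\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}\label{ss:free}
We need a general position argument of the kind used in the Forster--Swan theorem.

\begin{lem}\label{lem:gen}
Let $V$ be a complex vector space of countable dimension, with a proper subspace $V(z)$ for each $z\in\cX$. Assume that

(a) the set $\{(v,z)\mid v\in V'\cap V(z)\}$ is Zariski closed in $V'\times\cX$ for each finite-dimensional $V'\subset V$;

(b) $V(z)$ has finite codimension for only countably many $z$.

Then $V$ is not the union of the $V(z)$.
\end{lem}
\begin{proof}
Exhaust $V$ by finite-dimensional subspaces $V_1\subset V_2\subset\cdots$. Let $Y_j$ be the set of $z$ for which $V_j\cap V(z)$ has codimension at most $k$ in $V_j$. By (a), these form a decreasing sequence of closed sets. It stabilizes at a set $Y$, which is finite by (b). Take $j$ with $Y_j=Y$ and $V_j\not\subset V(z)$ for all $z\in Y$. The pairs $(v,z)$ with $z\notin Y$ and $v\in V_j\cap V(z)$ form a variety of dimension less than $\dim V_j$. So a general $v\in V_j$ lies in no $V(z)$.
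\end{proof}

To check (b), we will use the following remark. A finite-dimensional irreducible representation of $H$ is a character of the determinant, and there are countably many of these. By uniqueness of supercuspidal support, each occurs in $\Ind_P^H\delta_z$ for only finitely many $z$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(i) The module $C(\Pi,\cS)$ is finitely generated, by Lemma~\ref{lem:S} (iii) and Proposition~\ref{prop:pole}. Let $\mathfrak m\subset\tR$ be the maximal ideal of a point $(u^0,z)$. By Lemma~\ref{lem:S} (ii) and Theorem~\ref{thm:std} (ii), the fibre at $\mathfrak m$ has dimension at most one. Nakayama's lemma shows that $C(\Pi,\cS)_{\mathfrak m}$ is cyclic.

Hence $L_\Pi^{-1}\cJ_{\mathfrak m}$ is a principal fractional ideal. By Proposition~\ref{prop:codim}, its generator has trivial divisor and is therefore a unit. A surjection from a cyclic module onto $\tR_{\mathfrak m}$ is bijective, so
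\[
L_\Pi^{-1}Z:C(\Pi,\cS)_{\mathfrak m}\longrightarrow\tR_{\mathfrak m}
\]
is an isomorphism. Now put $u=u^0$. We find that $\beta=L_\pi^{-1}Z$ maps $C(\pi,\cS)$ into $R$ and is bijective after localization at each $z$. This proves (i).

(ii) Let $V(z)$ consist of the $v$ such that $\beta(v,f)$ vanishes at $z$ for all $f\in\cS$. It is a proper subspace by (i). If $v$ lies in no $V(z)$, the ideal $\beta(v,\cS)$ has no zero and so contains $1$.

If $r>n$, then $V(z)$ is $G$-stable and hence zero. Let $r\le n$. Condition (a) of Lemma~\ref{lem:gen} is clear. If $V(z)$ has finite codimension, then $\beta$ gives a non-zero $H$-invariant pairing of finite rank between $V$ and the fibre of $\cS$ at $z$. That fibre then has a non-zero finite-dimensional quotient. The remark above gives (b), and the lemma provides $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}
Throughout this section $r=n$ and the $\delta_i$ are supercuspidal. We first refine the functional equation, then construct $(e,f^\circ)$, and finally return to the unramified case. Put $\beta_P=L_{\pi,P}^{-1}Z_P$ and $\beta=\beta_{P_0}$.

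\subsection{$\varepsilon$-factors}
The next lemma is a form of the multiplicativity of $\gamma$-factors (compare \cite{CW} \S6). We derive it from Lemma~\ref{lem:mir}.

\begin{lem}\label{lem:eps}
Let $P$ and $P'$ be adjacent and separated by $2z_i\in P$. Then
\[
\beta_{P'}(v,A_{P'|P}f)\doteq\varepsilon(\hf+z_i,\pi\times\delta_i,\psi)\,\beta_P(v,f),
\]
with a unit independent of $\pi$.
\end{lem}
\begin{proof}
We may assume that $P=P_0$ and $i=k$. For $k=1$ this is Theorem~\ref{thm:fe}. Otherwise put $t=r_k$. Let $Q'\subset H$ be the stabilizer of $\langle e_{t+1},\dots,e_n\rangle$, with Levi subgroup $G_{n-t}\times H_t$ and unipotent radical $U'$. Let $\tau'$ be the family $\delta_1\nu^{z_1}\times\dots\times\delta_{k-1}\nu^{z_{k-1}}$. We have $I_P\simeq\Ind_{Q'}^H(\tau'\otimes I^+)$ and $I_{P'}\simeq\Ind_{Q'}^H(\tau'\otimes I^-)$, where $I^\pm$ are the families on $H_t$ attached to $(\delta_{\pm k},z_{\pm k})$. The operator $A_{P'|P}$ is induced from the operator between $I^+$ and $I^-$.

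The space $\pi_{U'}$ is a representation of $\Mir_{n-t+1}\times H_t$. Its highest derivative is $\pi_{N_B,\chi}$, formed for the pair $(G,H_t)$. For any representation $\Sigma$ of $H_t$, the bottom piece of its Bernstein--Zelevinsky filtration and Frobenius reciprocity give a map
\[
j:\tau'^{(n-t)}\otimes C(\pi,\Sigma)\longrightarrow C(\pi,\Ind_{Q'}^H(\tau'\otimes\Sigma)).
\]
It is functorial in $\Sigma$, so it commutes with the intertwining operators.

Take $\Sigma=I^+$, and compose $j$ with the map from $\cE_0$ for $(G,H_t)$. By (\ref{eq:low}), the composite is a map
\[
\Theta^{(n+1)}\otimes R\longrightarrow(\Theta\otimes\tau_z)_{G_n}.
\]
Let $X$ be the block in the proof of Lemma~\ref{lem:mir} for $(G,H_t)$. Since $\pi_{U'U_t}=(\pi_{U_n})_X$, this map is defined for every smooth representation $\Theta$ of $\Mir_{n+1}$ and is natural in $\Theta$. The bottom piece of $\Theta$ has the same highest derivative as $\Theta$, and is a sum of copies of $(\Phi^+)^n\Psi^+(\C)$. So the map is determined by its value on this one representation. It is therefore $\kappa$ times the map from $\cE_0$ for $(G,H)$, with $\kappa\in R$ independent of $\pi$. For generic supercuspidal $\pi$, all lower derivatives vanish and all these maps are bijective. Hence $\kappa$ is a unit.

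The source of $j$ has generic rank one. By Lemma~\ref{lem:mir}, $Z_P\circ j$ is thus the zeta integral for $I^+$ times a unit independent of $\pi$. The same holds for $Z_{P'}$ and $I^-$. Theorem~\ref{thm:fe} for $\pi\times\delta_k$ now gives the assertion.
\end{proof}

\subsection{Construction of the newform}
\emph{Step 1: an action of $\Gamma$ on $\cS$.}
Let $\eta\in\Gamma$ correspond to $w$. Left translation by $w$ gives an $\eta$-semilinear $H$-isomorphism from $\cS$ to $\cS_{wP_0w^{-1}}$. Composing it with $A_{P_0|wP_0w^{-1}}$, we get a semilinear $H$-automorphism $T^0_\eta$ of $\cS$ independent of $\pi$. By (\ref{eq:gl}) and Lemma~\ref{lem:eps}, we may rescale it by a unit independent of $\pi$ so that
\[
\beta(v,T_\eta^0f)=\varepsilon_\eta^{-1}\,\eta(\beta(v,f)),\qquad\varepsilon_\eta=\prod_i\varepsilon(\hf+z_i,\pi\times\delta_i,\psi).
\]
The product runs over the $i>0$ with $2z_i\notin wP_0w^{-1}$. Put $T_\eta=\varepsilon_\eta T^0_\eta$. Then
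\begin{equation}\label{eq:T}
\beta(v,T_\eta f)=\eta(\beta(v,f)).
\end{equation}
By generic irreducibility, an $R[H]$-automorphism of $\cS$ is a scalar. Hence (\ref{eq:T}) forces $T_\eta T_{\eta'}=T_{\eta\eta'}$.

Let $\cP=\cS^\Gamma$. This $H$-module depends on $\pi$ only through the factors $\varepsilon(s,\pi\times\delta_i,\psi)$. Taking invariants in Theorem~\ref{thm:free} (i), we obtain an isomorphism
\begin{equation}\label{eq:P}
\beta:(V\otimes\cP)_H\simeq R^\Gamma .
\end{equation}

\emph{Step 2: the quotients of $\cP$.}
As $\delta$ is supercuspidal, each $I_P$ is a finitely generated projective $H$-module. By Lemma~\ref{lem:S} (iii), so are $\cS$ and its direct summand $\cP$. Hence $\mathrm{Hom}_H(\cP,I)$ is a finitely generated projective $R$-module with fibres $\mathrm{Hom}_H(\cP,I_z)$.

Let $\mathfrak n_z\subset R^\Gamma$ be the maximal ideal below $z$. For general $z$, the $\Gamma$-orbit of $z$ is free and $I_z$ is irreducible. Then $\cP/\mathfrak n_z\cP=(\cS/\mathfrak n_z\cS)^\Gamma\simeq I_z$. Every $H$-map commutes with the Bernstein center, so the general fibre is a line. Therefore
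\begin{equation}\label{eq:one}
\dim\mathrm{Hom}_H(\cP,I_z)=1\quad\text{for all }z.
\end{equation}
The irreducible representations of the component killed by $\mathfrak n_z$ are the subquotients of $I_z$. By (\ref{eq:one}) and projectivity, $\cP$ has exactly one maximal submodule $\cP(z)$ containing $\mathfrak n_z\cP$. Every maximal submodule arises in this way.

\emph{Step 3: $\cP$ is cyclic.}
We apply Lemma~\ref{lem:gen} to the subspaces $\cP(z)$. Condition (b) follows from the remark after that lemma. For (a), take an open compact subgroup $K$ such that $\cP^K$ contains $V'$ and generates $\cP$. A vector $f\in V'$ lies outside $\cP(z)$ if and only if its images under the Hecke algebra of $K$ span $\cP^K/\mathfrak n_z\cP^K$. This is an open condition on $(f,z)$, because $\cP^K$ is a finite $R^\Gamma$-module. We obtain $f^\circ\in\cP$ lying in no maximal submodule. It generates $\cP$.

\emph{Step 4: conclusion.}
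By projectivity, the surjection $C_c^\infty(H)\to\cP$, $\varphi\mapsto\varphi f^\circ$, has an equivariant section. Let $\check e$ be the image of $f^\circ$ under this section. Then $\check ef^\circ=f^\circ$, so $\check e*\check e=\check e$ and $\cP\simeq C_c^\infty(H)*\check e$. With $e(h)=\check e(h^{-1})$, the map $v\mapsto v\otimes f^\circ$ is therefore a bijection from $\pi(e)V$ onto $(V\otimes\cP)_H$.

Now (\ref{eq:P}) gives (i), and (\ref{eq:one}) gives (ii). The pair $(e,f^\circ)$ was chosen using $\cP$ alone, which gives (iii). For (iv), let $\eta$ be the sign change of $z_i$ and take $\mathcal F_i=T^0_\eta$. The stated identity is $T_\eta f^\circ=f^\circ$. Theorem~\ref{thm:main} is proved. \qed

\subsection{The unramified component}
Let $E/F$, $p$, $\psi$ and the measures be as in Theorem~\ref{thm:C}. Let $k=n$ and let every $\delta_i$ be trivial. The group $K=K_{N_\pi}\cap H$ is hyperspecial in $H$. Let $f^\circ$ be the $K$-fixed section with $\lambda(f^\circ(1))=L(1,\tau_z,\As)$.

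\begin{prop}\label{prop:unr}
The section $f^\circ$ is good, and $v\mapsto Z(W_v,f^\circ)$ is a bijection from $V^K$ onto $L_\pi R^\Gamma$. The vector mapped to $L_\pi$ is fixed by $K_{N_\pi}$ and satisfies $W_v(1)=1$.
\end{prop}
\begin{proof}
Let $f_P\in I_P$ be the section equal to $1$ on $K$. The formula of \cite{CS} gives $f^\circ\doteq b_{P_0}f_{P_0}$. The Gindikin--Karpelevich formula gives $A_{P|P_0}f^\circ\doteq b_Pf_P$. So $f^\circ$ lies in $\cS$ locally at every $P$-dominant point, for every $P$. Hence $f^\circ\in\cS$.

Suppose that $v\in V^K$ is non-zero and $Z(W_v,f^\circ)=0$. Let $V'$ be the $H$-span of $v$. Averaging over $K$ shows that $Z$ vanishes on $V'\otimes\cS$. Since $\cS$ is projective, $(V'\otimes\cS)_H$ embeds in $C(\pi,\cS)$. It is thus zero, by Theorem~\ref{thm:free} (i). But $V'$ has an irreducible $K$-spherical quotient. Its contragredient is a quotient of some $I_z$ with $z$ dominant for $P_0$, and hence of $\cS$. This contradiction proves injectivity.

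For a non-zero newform $v$, Theorem~\ref{thm:C} gives $\beta(v,f^\circ)=W_v(1)$. This is non-zero by injectivity, so we may scale it to be $1$. The section $T_\eta f^\circ$ is $K$-fixed and hence proportional to $f^\circ$. By (\ref{eq:T}) it equals $f^\circ$. Thus $\beta(V^K,f^\circ)$ lies in $R^\Gamma$. It is stable under the Bernstein center and contains $1$, so it is all of $R^\Gamma$.
\end{proof}

For $n=1$ and $s=z_1+\hf$, the section $f^\circ$ is Miyauchi's $f(s,h,\Phi_{N_\pi})$, by \cite{M1} Lemma 2.2. Proposition~\ref{prop:unr} and Corollary~\ref{cor:gcd} then specialize to Theorem~\ref{thm:M}.

\end{document}
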